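\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\subpart}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\BG}{\mathsf{B}(G)}
\newcommand{\LG}{\mathsf{L}(G)}
\newcommand{\HG}{\mathsf{H}(G)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ssd}{ssd}

\begin{document}

\title{Box complexes, Lov\'asz complexes,\\ and level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'asz's lower bound on the chromatic number of a graph can be read off from either the
Lov\'asz complex or the box complex. Csorba, Lange, Schurr, and Wa{\ss}mer proved that the
first is a strong $\Z_2$-deformation retract of the second, and that the index is at most
$\ell+m-3$ if the graph has no $K_{\ell,m}$. We derive both results from one integral over
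the level sets of a point. It gives the deformation in a single step, with no intermediate
complexes and no collapses, and it gives an explicit $\Z_2$-map to $S^{\ell+m-3}$.
\end{abstract}

\section{Introduction}

Since Lov\'asz \cite{L} settled Kneser's conjecture, chromatic numbers have been estimated
by means of $\Z_2$-spaces built from complete bipartite subgraphs. Two such spaces are his
complex $\LG$ and the box complex $\BG$ of Matou\v{s}ek and Ziegler \cite{MZ}, for which
$\chi(G)\ge\ind\BG+2$. Csorba, Lange, Schurr, and Wa{\ss}mer \cite{CLSW} found a copy of
$\LG$ in a subdivision of $\BG$ and proved that it is a strong $\Z_2$-deformation retract.
Extending a result of Walker \cite{W} on $K_{2,2}$, they also proved that
$\ind\BG\le\ell+m-3$ whenever $G$ has no subgraph $K_{\ell,m}$.

The deformation in \cite{CLSW} has two stages. A closure operator leads to a ``doubled''
Lov\'asz complex, and an induction then removes half of its vertices, two at a time and in
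a suitable order. \v{Z}ivaljevi\'c \cite{Z} later obtained the $\Z_2$-homotopy equivalence
from the theorems of Bredon and Quillen, passing through several auxiliary posets. Related
non-equivariant arguments are due to Kozlov \cite{K} and, in the setting of Dowker's
theorem, to Brun and Grinberg \cite{BG}, whose collapses end in one shore of the box complex.

In this note we treat a point of $\BG$ as a real function on the nodes of $G$. In
section~\ref{sec:layers} we observe that its level sets determine a monotone family of
closed sets, and we integrate vector labels along this family. Labels in general position
give the $K_{\ell,m}$-theorem in section~\ref{sec:klm}, without a subdivision or a
comparison of two complexes. Signed indicator vectors give the retraction in
section~\ref{sec:retract}, and restricting their integral to $(-t,t)$ gives the whole
deformation. These proofs use no theorem from topology.

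The subcomplex onto which we retract, with its rule of choosing the smaller set of a pair,
is taken from \cite{CLSW}. So is the count that ends the proof of Theorem~\ref{thm:klm},
which follows \cite{W}. Integration over level sets is the Lov\'asz extension of a set
function \cite{L2}, and monotone step functions are a known model for the points of an
order complex \cite{Be}. Our moving threshold is a two-sided form of the familiar homotopy
between comparable order-preserving maps \cite{Bj}. What we add is the
formula~\eqref{eq:F} and the homotopy~\eqref{eq:h} built from it.

\section{Preliminaries}

We collect the definitions that are needed; background can be found in \cite{M}.

\subpart{Graphs}
Let $G$ be a finite simple graph with node set $V$ and at least one edge (otherwise the
complexes below are empty). For $A\subseteq V$ let $A^*$ be the set of nodes adjacent to
all nodes of $A$, so that $\emptyset^*=V$ and $V^*=\emptyset$. By definition,
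\[
  A\cap A^*=\emptyset,\qquad A\subseteq A^{**},\qquad
  A\subseteq B\ \Longrightarrow\ B^*\subseteq A^*,
\]
and the last two properties give $A^{***}=A^*$. A set $C$ is \emph{closed} if $C=C^{**}$.
Thus every $A^*$ is closed, and $*$ is an inclusion-reversing involution without fixed
points on the closed sets. Closed sets other than $\emptyset$ and $V$ are \emph{proper}.

\subpart{$\Z_2$-spaces}
The \emph{index} of a space with a free involution is the least $d$ for which it has a
continuous equivariant map to the sphere $S^d$ with the antipodal action. A subspace is a
\emph{strong $\Z_2$-deformation retract} if the identity is homotopic to a map into the
subspace through equivariant maps that fix the subspace pointwise.

\subpart{Lov\'asz Complex}
The simplices of $\LG$ are the chains of proper closed sets. The $\Z_2$-action is
$C\mapsto C^*$.

\subpart{Box Complex}
Write $A\uplus B=(A\times\{0\})\cup(B\times\{1\})$. Then
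\[
  \BG=\{A\uplus B \mid A\subseteq B^*,\ A^*\ne\emptyset,\ B^*\ne\emptyset\},
\]
and the $\Z_2$-action exchanges $A$ and $B$. Let $\one_A\in\R^V$ be the indicator vector
of $A$, and abbreviate $\{v\mid x_v>s\}$ to $\{x>s\}$. Placing $(v,0)$ at $\one_{\{v\}}$
and $(v,1)$ at $-\one_{\{v\}}$, we obtain
\[
  \|\BG\|=\bigl\{x\in\R^V \bigm| \|x\|_1=1,\ \{x>0\}\uplus\{x<0\}\in\BG\bigr\}
\]
with the action $x\mapsto-x$. A proper closed set $D$ gives a simplex $D\uplus D^*$ of
$\BG$. The cone spanned by this simplex is the orthant
\[
  O(D)=\bigl\{z\in\R^V \bigm| \{z>0\}\subseteq D,\ \{z<0\}\subseteq D^*\bigr\}.
\]

\subpart{Shore Subdivision}
The subdivision $\ssd\BG$ of \cite{CLSW} replaces each simplex $A\uplus B$ by the join of
the barycentric subdivisions of $A$ and $B$. We name each vertex by the signed indicator
vector on its ray. The simplices inside $A\uplus B$ are then the sets
\begin{equation}\label{eq:ssd}
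  \{\one_{A_1},\dots,\one_{A_p},-\one_{B_1},\dots,-\one_{B_q}\},
\end{equation}
where $A_1\subset\dots\subset A_p\subseteq A$ and $B_1\subset\dots\subset B_q\subseteq B$
are chains of nonempty sets and $p,q\ge0$. We use the subdivision only to describe the
retract.

\section{Layers and Their Closed Sets}
\label{sec:layers}

\subpart{Layers}
For $x\in\|\BG\|$ and real $s\ne0$, define the \emph{layer} $A_x(s)$, its signed indicator
vector $\lambda_x(s)$, and a closed set $C_x(s)$ by
\[
\begin{array}{llll}
  A_x(s)=\{x>s\}, & \lambda_x(s)=\one_{A_x(s)},  & C_x(s)=A_x(s)^{**} & \text{if } s>0,\\[3pt]
  A_x(s)=\{x<s\}, & \lambda_x(s)=-\one_{A_x(s)}, & C_x(s)=A_x(s)^{*}  & \text{if } s<0.
\end{array}
\]
Coordinate by coordinate, we have $x=\int_{-1}^1\lambda_x(s)\,ds$.

\begin{lemma}
For $x\in\|\BG\|$ and $s,s'\ne0$:
\begin{itemize}
\item[\textup{(a)}] $C_x(s)\supseteq C_x(s')$ if $s<s'$;
\item[\textup{(b)}] $C_{-x}(s)=C_x(-s)^*$ and $\lambda_{-x}(s)=-\lambda_x(-s)$;
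\item[\textup{(c)}] $C_x(s)$ is proper if and only if $A_x(s)\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Layers shrink as $s$ moves away from $0$, which settles the case of equal signs. If
$s<0<s'$, then $A_x(s')\uplus A_x(s)\in\BG$. Hence $A_x(s')\subseteq A_x(s)^*$, and we
apply $**$ to both sides.

(b) This follows from $A_{-x}(s)=A_x(-s)$ and $A^{***}=A^*$.

(c) If the layer $A$ is nonempty, then $A^*\ne V$, and $A^*\ne\emptyset$ by the definition
of $\BG$. So $A^*$ and $A^{**}$ are proper. An empty layer gives $\emptyset$ or $V$.
\end{proof}

\subpart{Integrating Labels}
A \emph{labeling} assigns a vector $e(C)\in\R^n$ to every closed set, with $e(C^*)=-e(C)$
and $e(\emptyset)=e(V)=0$. For $0\le t\le1$ put
\begin{equation}\label{eq:F}
  F_t(x)=\int_{-t}^{t}e\bigl(C_x(s)\bigr)\,ds .
\end{equation}
By (b) we have $F_t(-x)=-F_t(x)$. Moreover $F_t(x)$ is continuous in $(x,t)$. Indeed, the
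integrand is bounded, and $A_x(s)=A_y(s)$ unless $s$ lies between $x_v$ and $y_v$ for some
$v$, which happens on a set of measure at most $\|x-y\|_1$.

For $t>0$ let $\Ch_t(x)$ consist of the proper sets among the $C_x(s)$ with $0<|s|<t$. It
is a chain by (a), and it is nonempty by (c) since $x\ne0$. Each of its members occurs on
an interval of positive length, because a layer does not change when $|s|$ is increased
slightly. Therefore
\begin{equation}\label{eq:pos}
  F_t(x)=\sum_{C\in\Ch_t(x)}a_C\,e(C)\qquad\text{with all } a_C>0 .
\end{equation}

\subpart{An example}
Let $G$ be the cycle on the nodes $1,\dots,5$ and $x=(\frac23,0,\frac13,0,0)$. As $s$
increases, $C_x(s)$ runs through $V\supset\{1,3\}\supset\{1\}\supset\emptyset$, with jumps
at $0$, $\frac13$, and $\frac23$. Since $\{1,3\}=\{2\}^*$, we get
$F_1(x)=\frac13e(\{1\})-\frac13e(\{2\})$.

\section{The $K_{\ell,m}$-Theorem by a Direct Map}
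\label{sec:klm}

\begin{theorem}[\cite{CLSW}]\label{thm:klm}
Let $\ell,m\ge1$. Every graph $G$ without a subgraph $K_{\ell,m}$ satisfies
$\ind\BG\le\ell+m-3$.
\end{theorem}

Equality holds for $G=K_{\ell+m-1}$ by the Borsuk--Ulam theorem, since in that case
$\|\BG\|$ contains the sphere of all $x$ with $\|x\|_1=1$ and $\sum_v x_v=0$.

\begin{proof}
Let $n=\ell+m-2$. Number the pairs $\{C,C^*\}$ of proper closed sets, and give the two
members of the $i$th pair the labels $\pm(1,i,\dots,i^{n-1})\in\R^n$. By Vandermonde's
determinant, any $n$ or fewer labels from different pairs are linearly independent. It is
enough to show that $F_1$ has no zero, for then $F_1/\|F_1\|_2$ is a $\Z_2$-map to
$S^{n-1}$.

Suppose that $F_1(x)=0$, and let $\Ch_1(x)$ be the chain $C_1\subset\dots\subset C_p$. Its
labels are linearly dependent by \eqref{eq:pos}. They come from different pairs, since $C$
and $C^*$ are disjoint and nonempty. So $p\ge n+1=\ell+m-1$. The chains
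$C_1\subset\dots\subset C_\ell$ and $C_p^*\subset\dots\subset C_\ell^*$ of nonempty sets
now give $|C_\ell|\ge\ell$ and $|C_\ell^*|\ge m$. Thus $G$ contains a $K_{\ell,m}$, a
contradiction.
\end{proof}

\section{The $\Z_2$-Deformation of $\BG$ onto $\LG$}
\label{sec:retract}

Fix a linear order $\prec$ on the subsets of $V$ that extends inclusion. Call a closed set
$C$ \emph{small} if $C\prec C^*$, and \emph{large} otherwise. Exactly one of $C$ and $C^*$
is small, and $\emptyset$ is small, so
\[
  e(C)=\begin{cases}
         \one_C      & \text{if $C$ is small},\\
         -\one_{C^*} & \text{if $C$ is large}
       \end{cases}
\]
is a labeling with values in $\R^V$. We use it from now on.

\begin{theorem}[\cite{CLSW}]\label{thm:iso}
The map $e$ is a $\Z_2$-isomorphism from $\LG$ onto a subcomplex $\HG$ of $\ssd\BG$.
\end{theorem}

\begin{proof}
Let $\Ch$ be a nonempty chain $C_1\subset\dots\subset C_p$ of proper closed sets. Its small
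members form an initial segment $C_1,\dots,C_j$, possibly empty: if $i<k$ and $C_k$ is
small, then $C_i\prec C_k\prec C_k^*\prec C_i^*$. Hence
\begin{equation}\label{eq:orthant}
  e(\Ch)=\{\one_{C_1},\dots,\one_{C_j},-\one_{C_p^*},\dots,-\one_{C_{j+1}^*}\}
  \subseteq O(D)\quad\text{for some } D\in\Ch,
\end{equation}
namely for $D=C_{\max(j,1)}$. This is a simplex of the form \eqref{eq:ssd} inside
$D\uplus D^*$. So $e$ is simplicial. It is also equivariant, and it is injective on
vertices because $e(C)$ determines $C$.
\end{proof}

If $\prec$ compares sets by size and then lexicographically, $\HG$ is exactly the halved
doubled Lov\'asz complex of \cite{CLSW}. That complex is the image of $\ssd\BG$ under the
vertex map which in our notation reads $\one_A\mapsto e(A^{**})$, $-\one_B\mapsto e(B^*)$.
This map fixes every $e(C)$, and it sends \eqref{eq:ssd} to the image under $e$ of the chain
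$A_1^{**}\subseteq\dots\subseteq A_p^{**}\subseteq B_q^*\subseteq\dots\subseteq B_1^*$.

\begin{theorem}[\cite{CLSW}]\label{thm:retract}
The subspace $\|\HG\|$ is a strong $\Z_2$-deformation retract of $\|\BG\|$.
\end{theorem}

\begin{proof}
In $x=\int_{-1}^1\lambda_x(s)\,ds$, replace the layers with $|s|<t$ by the labels of their
closed sets:
\begin{equation}\label{eq:h}
  h_t(x)=\int_{|s|<t}e\bigl(C_x(s)\bigr)\,ds+\int_{t<|s|<1}\lambda_x(s)\,ds,
  \qquad 0\le t\le1 .
\end{equation}
We claim that $h_t(x)/\|h_t(x)\|_1$ is the required deformation. For the same reasons as
$F_t(x)$, the vector $h_t(x)$ is odd in $x$ and continuous in $(x,t)$. We have $h_0(x)=x$,
and by \eqref{eq:pos} the vector $h_1(x)=F_1(x)$ lies in the cone over the simplex
$e(\Ch_1(x))$ of $\HG$. Two things remain to be checked.

\emph{The deformation is defined and stays in $\|\BG\|$.}
Let $t>0$. By \eqref{eq:orthant} there is a set $D\in\Ch_t(x)$ such that the first
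integrand of \eqref{eq:h} takes all its values in $O(D)$. As $D=C_x(s_0)$ for some
$|s_0|<t$, part (a) of the lemma yields
\begin{align*}
  A_x(s)&\subseteq C_x(s)\subseteq D       &&\text{for } s>t,\\
  A_x(s)&\subseteq C_x(s)^*\subseteq D^*   &&\text{for } s<-t .
\end{align*}
So the second integrand takes its values in $O(D)$ as well, and $h_t(x)\in O(D)$. Vectors
in an orthant cannot cancel, and $e(D)\ne0$ has positive weight, so $h_t(x)\ne0$. Its
normalization therefore lies in the simplex $D\uplus D^*$.

\emph{The deformation fixes $\|\HG\|$.}
A point $x\in\|\HG\|$ is a nonnegative combination of vectors as in \eqref{eq:orthant}.
The sets $C_1,\dots,C_j$ are nested in $D$, and the sets $C_p^*,\dots,C_{j+1}^*$ are nested
in the disjoint set $D^*$. Hence a nonempty layer with $s>0$ is a small set $C_i$, and a
nonempty layer with $s<0$ is $C_i^*$ for a large set $C_i$. In both cases $C_x(s)=C_i$ and
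$e(C_x(s))=\lambda_x(s)$. For an empty layer both vectors vanish. Thus $h_t(x)=x$ for
all~$t$.
\end{proof}

\end{document}
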